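# A two-chart proof of Rosay's extension theorem for flat holomorphic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosay proved that a flat holomorphic fibre bundle over a plane domain bounded by finitely many Jordan curves extends holomorphically to the Riemann sphere, provided its structure group is generated by one-parameter groups. We prove this by writing down the extension. It has two charts, and the only computation needed is that two branches of a logarithm differ by $0$ or $2\pi i$.

## 1. The theorem, previous work, and what is new

Let $F$ be a complex manifold and $G$ a group of holomorphic automorphisms of $F$. A *one-parameter group* in $G$ is a homomorphism $t\mapsto S^t$ from $(\mathbb C,+)$ to $G$ such that $(t,z)\mapsto S^tz$ is holomorphic. Assume that $G$ is generated by one-parameter groups. Since $S^c$ is the time-one map of $t\mapsto S^{ct}$, every element of $G$ is then a finite product of time-one maps.

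A *$G$-bundle* is a holomorphic bundle with fibre $F$ whose transition maps have the form $(\zeta,z)\mapsto(\zeta,g(\zeta)z)$ with $g(\zeta)\in G$. It is *flat* if these maps $g$ are locally constant. We write $\widehat{\mathbb C}$ for the Riemann sphere and $\mathbb H$ for the open upper half-plane.

**Theorem** (Rosay [7], stated there for $F=\mathbb C^n$). *Let $D\subset\mathbb C$ be a bounded Jordan domain, let $D_1,\dots,D_N$ be Jordan domains with pairwise disjoint closures contained in $D$, and put $\Lambda=D\setminus\bigcup_j\overline{D_j}$. Every flat $G$-bundle $X$ over $\Lambda$ is the restriction of a $G$-bundle over $\widehat{\mathbb C}$.*

The theorem arose from Serre's question whether a bundle with Stein base and Stein fibre is Stein. Counterexamples were given by Skoda [8], Demailly [3, 4] and Coeuré–Loeb [1]; see [5, §3] for a recent summary. Applying his theorem to a flat example from [3], Rosay obtained a non-Stein bundle over the disc with polynomial transition automorphisms.

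The only previous proof I know is Rosay's. It treats the $N+1$ complementary components of $\Lambda$ separately, and has two cases.

1. If the monodromy around a hole lies in a one-parameter group, he splits a collar of the hole into two pieces and solves a Cousin problem using logarithms. From the solution he builds a trivialization on each piece, checks that they match on both overlaps, and fills the hole.
2. In general he factors the monodromy and replaces the hole by several smaller holes. He builds an intermediate bundle around these from the partial products, and applies the first case to each new hole.

**What is new** is a direct proof by a closed formula. The extension is obtained from two trivial bundles by the transition function
$$S_a^{\;\frac1{2\pi i}\log\frac{\zeta-a}{\zeta-\bar a}}$$
along finitely many parallel slits $[\bar a,a]$. This bundle is defined on the whole sphere from the start, and it is identified with $X$ by reading off its monodromy. There is no case distinction, no subdivision of holes, and no trivializing and filling of collars. The outer boundary and the point $\infty$ need no separate step.

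Factoring the monodromy, and placing the factors at different points of a hole, are Rosay's ideas. Evaluating a flow at a logarithm, which he also does, is classical in the Riemann–Hilbert problem [6, 2]. Gluing one large chart to several others by elementary automorphisms appears in Demailly's example [4].

### Two standard facts

We use two facts from topology.

**(M)** Over a connected open subset of the sphere, monodromy gives a bijection between isomorphism classes of flat $G$-bundles and conjugacy classes of homomorphisms $\pi_1\to G$ [9, §13].

The monodromy along a loop is obtained by continuing the *horizontal* sections, those that are locally constant in flat charts. Later paths act on the left. Isomorphisms of flat bundles are locally constant and $G$-valued in flat charts, so they are holomorphic.

**(T)** If $c_j\in D_j$, the inclusion $\Lambda\subset\mathbb C\setminus\{c_1,\dots,c_N\}$ induces an isomorphism on $\pi_1$.

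For arbitrary Jordan curves, (T) follows from the Schoenflies theorem [10], which also underlies the parametrization of the holes in [7]. Put $D_0=\widehat{\mathbb C}\setminus\overline D$ and $c_0=\infty$. Near each $\overline{D_j}$, choose a topological coordinate in which $D_j$ is the unit disc and $c_j=0$. Pushing radially out to radius $1+\varepsilon$ deformation retracts both spaces onto the same set.

## 2. The proof

### The bundle

Let $A\subset\mathbb H$ be a finite set of points with distinct real parts, and attach to each $a\in A$ a one-parameter group $S_a^t$ in $G$. Let $\sigma_a=[\bar a,a]$ be the vertical slit joining $a$ to its complex conjugate. Choose pairwise disjoint open vertical strips $V_a\supset\sigma_a$. The sphere is covered by the two open sets
$$U=\widehat{\mathbb C}\setminus\bigcup_a\sigma_a,\qquad V=\bigsqcup_a V_a .$$

The Möbius map $q_a(\zeta)=(\zeta-a)/(\zeta-\bar a)$ sends $\sigma_a$ onto $[-\infty,0]$. Hence
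$$\ell_a=\frac1{2\pi i}\log q_a,\qquad -\pi<\arg q_a<\pi,$$
is holomorphic off $\sigma_a$. Glue $(\zeta,z)\in U\times F$ to $(\zeta,w)\in V\times F$ by
$$\boxed{\,w=S_a^{\ell_a(\zeta)}z\quad\text{for }\zeta\in V_a\setminus\sigma_a.\,}\tag{1}$$
With two charts there is no cocycle condition to check, so (1) defines a $G$-bundle $E$ over $\widehat{\mathbb C}$.

**Lemma.** *Away from the endpoints of the slits, $E$ has a flat atlas containing the chart $U\times F$. Continuing a horizontal section across $\sigma_a$ from left to right replaces its value $z$ by $S_a^1z$.*

*Proof.* The imaginary part of $q_a$ is positive to the left of the line through $\sigma_a$ and negative to its right. On the rectangle $V_a'=V_a\cap\{|\operatorname{Im}\zeta|<\operatorname{Im}a\}$, the function $q_a$ omits $[0,+\infty]$. So $\frac1{2\pi i}\log q_a$ has a holomorphic branch $\ell_a'$ there, with $0<\arg q_a<2\pi$. Over $V_a'$ use the fibre coordinate $z'=S_a^{-\ell_a'(\zeta)}w$. Then (1) becomes
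$$z=S_a^{\ell_a'-\ell_a}z'=\begin{cases}z'&\text{to the left of }\sigma_a,\\ S_a^1z'&\text{to the right of }\sigma_a.\end{cases}$$
The set $U$ and the disjoint rectangles $V_a'$ cover the sphere except for the endpoints of the slits. Both assertions follow. ∎

### Choosing the slits

*Proof of the Theorem.* Translate so that $\overline D\subset\mathbb H$. Choose short closed horizontal segments $I_j\subset D_j$ with pairwise disjoint projections to the real axis, and put
$$\Omega=\mathbb H\setminus\bigcup_jI_j\ \supset\ \Lambda .$$
By (M) and (T), with $c_j\in I_j$, the bundle $X$ is the restriction of a flat bundle over $\mathbb C\setminus\{c_1,\dots,c_N\}$. We may therefore assume that $X$ is given over $\Omega$.

Fix a base point higher than all the $I_j$. The group $\pi_1(\Omega)$ is generated by loops $\alpha_1,\dots,\alpha_N$, where $\alpha_j$ travels horizontally, descends just to the left of $I_j$, passes beneath it, rises just to its right, and returns horizontally.

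```
      +--------<--------+    loop α_j
      |   a1  a2  a3    |
      |  ==o===o===o==  |    segment I_j
      +----|---|---|-->-+
           |   |   |
  ---------|---|---|------   real axis
           |   |   |
           |   |   |
           o   o   o         conjugate points
```

Let $T_j\in G$ be the monodromy of $X$ along $\alpha_j$. Write it as a product of time-one maps, and label the factors by distinct points $a_1,\dots,a_k$ of $I_j$, taken from left to right:
$$T_j=S_{a_k}^1\circ\cdots\circ S_{a_1}^1 .\tag{2}$$
Do this for every $j$. Let $A$ be the set of all the labels, and let $E$ be the bundle (1).

No endpoint of a slit lies in $\Omega$, so $E$ is flat over $\Omega$ by the Lemma. The loop $\alpha_j$ crosses exactly the slits $\sigma_{a_1},\dots,\sigma_{a_k}$, in that order and from left to right. By the Lemma and (2), the monodromy of $E$ along $\alpha_j$ is $T_j$. By (M), $E$ and $X$ are isomorphic over $\Omega$, and hence over $\Lambda$. ∎

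## 3. Two consequences of the formula

This section is not needed for the Theorem.

### An explicit non-Stein bundle

Fix an integer $d\ge2$ and $0<\varepsilon<1$. Take $F=\mathbb C^2$ and two slits, with upper endpoints $a=i-\varepsilon$ and $b=i+\varepsilon$. Put
$$S_a^t(z_1,z_2)=\Big(z_1\cos\tfrac{\pi t}2+z_2\sin\tfrac{\pi t}2,\ -z_1\sin\tfrac{\pi t}2+z_2\cos\tfrac{\pi t}2\Big),$$
$$S_b^t(z_1,z_2)=(z_1,\ z_2+tz_1^d).$$
The transition automorphisms (1) are polynomial of degree at most $d$. By the Lemma, over the annulus $\varepsilon<|\zeta-i|<1$ the bundle $E$ is flat with monodromy
$$H=S_b^1\circ S_a^1:\ (z_1,z_2)\mapsto(z_2,\,-z_1+z_2^d).$$

Demailly [3] proved that the flat bundle with monodromy $H$ over an annulus is not Stein once the ratio of the radii is large enough; see also the introduction of [7]. The preimage of a plane domain under a holomorphic function on a Stein manifold is Stein. So for small $\varepsilon$, the restrictions of $E$ to the disc $|\zeta-i|<1$ and to $\mathbb C$ are not Stein. This gives Rosay's application to Serre's problem in closed form.

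### Holes without interior

The formula needs only finitely many points in each hole. It therefore also applies when the holes are arcs or other continua.

**Proposition.** *Let $\Lambda\subset\widehat{\mathbb C}$ be a domain whose complement has finitely many components, none of them a point. Every flat $G$-bundle $X$ over $\Lambda$ extends to a $G$-bundle over $\widehat{\mathbb C}$.*

*Proof.* It suffices to extend $X$ across each complementary component $K$, working in pairwise disjoint neighbourhoods of these components. After a Möbius change of coordinate, $K$ lies in $\mathbb C$ and is not contained in a vertical line.

The domain $\widehat{\mathbb C}\setminus K$ is simply connected, so there is a conformal map $\psi$ of $\{|u|>1\}$ onto $\mathbb C\setminus K$ fixing $\infty$. For $r>1$ close to $1$, the annulus $B=\psi(\{1<|u|<r\})$ lies in $\Lambda$, and $B\cup K$ is as small an open neighbourhood of $K$ as we wish. Let $T$ be the monodromy of $X$ along the counterclockwise core curve $\beta$ of $B$.

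In $\mathbb C\setminus K$, the curve $\beta$ is freely homotopic to the boundary of a large axis-parallel rectangle containing $K$ in its interior. Translate so that $B\cup K$ and this homotopy lie in $\mathbb H$. Factor $T$ as in (2), with labels $a_1,\dots,a_k\in K$ of increasing real parts. Such points exist because the projection of $K$ to the real axis is a nondegenerate interval.

The resulting bundle $E$ is flat over $\mathbb H\setminus K$. The bottom side of the rectangle crosses the slits in order from left to right, and the other sides miss them. So the monodromy of $E$ along $\beta$ is conjugate to $T$ in $G$, and $E|_B\cong X|_B$ by (M). Glue $E|_{B\cup K}$ to $X$ by this isomorphism. ∎

Point components cannot be allowed in general. If the flat bundle with monodromy $H$ over a punctured disc extended across the puncture, it would be trivial near the puncture. It would then be Stein over annuli with arbitrarily large ratio of radii, contrary to Demailly's theorem.
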